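\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{claim}{Claim}
\newcommand{\phibar}{\overline{\varphi}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{Double Brooms and Tashkinov Trees\\ in Edge-chromatic Critical Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract.}
Chen and Cao showed that a short broom in a $\Delta$-critical graph has at most one repetition among its missing colors. We prove the same bound for every Tashkinov tree of diameter at most three, with no degree condition, and also in multigraphs. For every $\Delta\ge 3$ the bound is attained, and it fails for diameter four. We also show that a Tashkinov tree of arbitrary shape, taken with respect to a $\Delta$-edge-coloring, is elementary if its inner vertices have degree at most $\Delta-2$.

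\section{Introduction}

Our graphs are finite and loopless, and may have parallel edges unless they are called simple. We write $\Delta(G)$ for the maximum degree, $\chi'(G)$ for the chromatic index, and $\CC^k(G)$ for the set of proper edge-colorings of $G$ with colors from $[1,k]=\{1,\ldots,k\}$. An edge $e$ is \emph{critical} if $\chi'(G-e)<\chi'(G)$. A connected graph with $\chi'(G)=\Delta(G)+1$ is \emph{$\Delta$-critical} if all its edges are critical.

Throughout, $k$ is an integer with $\Delta(G)\le k<\chi'(G)$, $e$ is an edge of $G$, and $\varphi\in\CC^k(G-e)$. The main case is that of a $\Delta$-critical graph with $k=\Delta$. A color is \emph{missing} at a vertex $v$ if no edge at $v$ has that color. The set of these colors is $\phibar(v)$, and $\phibar(X)=\bigcup_{v\in X}\phibar(v)$. A vertex set, or a subgraph, is \emph{elementary} if no color is missing at two of its vertices.

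\begin{defi}
A Tashkinov tree with respect to $e$ and $\varphi$ is a sequence $T=(y_0,e_1,y_1,\ldots,e_p,y_p)$ of distinct vertices and edges such that $e_1=e=y_0y_1$ and, for $i\in[2,p]$, the edge $e_i$ joins $y_i$ to an earlier vertex, its parent, and
$\varphi(e_i)\in\phibar(\{y_0,\ldots,y_{i-1}\})$.
A vertex is inner if it lies on at least two edges of $T$. We call $T$ a double broom if its diameter is at most three.
\end{defi}

Stars of this kind are multifans, which go back to Vizing \cite{Vizing} and are always elementary. Paths of this kind were introduced by Kierstead \cite{Kierstead}. Tashkinov \cite{Tashkinov} proved that every Tashkinov tree is elementary when $k\ge\Delta+1$. For $k=\Delta$ this already fails for a path on four vertices, and positive results have been confined to special shapes. They include Kierstead paths and double fans under degree conditions; see \cite{GECB}.

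Chen, Chen and Zhao \cite{CCZ} introduced the \emph{short broom}, a Tashkinov tree that consists of $e=xy$, an edge $yz$, and further edges at $z$. It is elementary if $\min\{d(y),d(z)\}<\Delta$ \cite{survey}. Cao, Chen and Qi \cite{CCQ} proved that, under the same condition and for simple critical graphs, this remains true when $e=yz$ and edges are added at both $y$ and $z$ in any order. They call this structure an $e$-fan.

To treat the case $d(y)=d(z)=\Delta$, Chen and Cao \cite{ChenCao} counted repetitions. Let $m_{\varphi,T}(\alpha)$ be one less than the number of vertices of $T$ that miss $\alpha$, or $0$ if there are none. They proved that $\sum_\alpha m_{\varphi,B}(\alpha)\le1$ for every short broom $B$ in a simple $\Delta$-critical graph. They applied this to the Vertex-splitting and Overfull Conjectures, for which see also the recent work of Chen, Folz and Shan \cite{CFS}. We extend their bound to all double brooms.

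\begin{thm}[Main Theorem]\label{main}
Let $G$ be a graph with $\Delta(G)\le k<\chi'(G)$, and let $B$ be a double broom with respect to an edge $e$ and a coloring $\varphi\in\CC^k(G-e)$. Then
\[
\sum_{\alpha\in[1,k]}m_{\varphi,B}(\alpha)\le1 .
\]
If equality holds, then $B$ has two inner vertices $y$ and $z$, both of degree $k$, and
$\sum_{v\in N(y)\cup N(z)}(k-d(v))\le k-1$.
\end{thm}

Here the tree may alternate between its two centers any number of times, and the uncolored edge may be any of its edges. Short brooms are the case in which one center carries only one pendant edge, the uncolored one. Theorem \ref{main} also settles the case $d(y)=d(z)=\Delta$ for the $e$-fans of \cite{CCQ}.

Our second result is a version of Tashkinov's theorem for $k=\Delta$. We know of no earlier one that allows trees of arbitrary shape.

\begin{thm}\label{trees}
Let $G$ be a graph with $\Delta(G)\le k<\chi'(G)$, and let $T$ be a Tashkinov tree with respect to $e=y_0y_1$ and $\varphi\in\CC^k(G-e)$. Suppose that at most one of $y_0,y_1$ is an inner vertex of degree $k$, and that all inner vertices other than $y_0,y_1$ have degree at most $k-2$. Then $T$ is elementary.
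\end{thm}

A conjecture of Cranston and Rabern \cite{CR} on recoloring trees suggests that $k-2$ can be replaced by $k-1$. We have not been able to prove or disprove this. On the other hand, neither the bound nor the diameter in Theorem \ref{main} can be improved.

\begin{thm}\label{sharp}
For every $\Delta\ge3$ the following hold with $k=\Delta$.
\begin{itemize}
\item[(a)] Some simple $\Delta$-critical graph contains a short broom $B$ with $\sum_\alpha m_{\varphi,B}(\alpha)=1$ and a Tashkinov tree $T$ of diameter four with $\sum_\alpha m_{\varphi,T}(\alpha)\ge2$.
\item[(b)] Some simple graph with maximum degree $\Delta$ and chromatic index $\Delta+1$ contains a Kierstead path $K$ on five vertices, with respect to a critical edge, such that $\sum_\alpha m_{\varphi,K}(\alpha)\ge\Delta-1$.
\end{itemize}
\end{thm}

\section{Proof of the Main Theorem}

We use Theorem \ref{trees} in this section. Its proof, in Section \ref{sec-trees}, needs only Lemmas \ref{fan} and \ref{link}.

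\subsection{Definitions and Preliminary Results}

An \emph{$(\alpha,\beta)$-chain} is a component of the spanning subgraph formed by the edges colored $\alpha$ or $\beta$. Two vertices are \emph{$(\alpha,\beta)$-linked} if they lie in the same chain. A vertex that misses $\alpha$ or $\beta$ is an end of its chain, and an \emph{$(\alpha,\beta)$-swap} at that vertex exchanges the two colors on the chain. The swap changes missing colors only at the ends of the chain, and it does nothing if the vertex misses both colors.

Let $C\subseteq[1,k]$ contain a color missing at each end of $e$. Let $G_C$ be the spanning subgraph formed by $e$ and the edges with colors in $C$. Then
\begin{equation}\label{restrict}
\Delta(G_C)\le|C|<\chi'(G_C),
\end{equation}
since a $|C|$-edge-coloring of $G_C$ and the other color classes of $\varphi$ would color $G$. When $\varphi$ is restricted to $G_C-e$, the colors missing at $v$ are those in $\phibar(v)\cap C$.

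When a tree is under discussion, $uv$ denotes its edge between $u$ and $v$. A color is \emph{unused} on a tree if none of its edges has that color. We write $\phibar(T)$ for $\phibar(V(T))$, and $T_j$ for the initial segment of $T$ ending at $y_j$.

\subsection{Multifans and Tashkinov Trees}

\begin{lem}[{\cite[Theorem 2.1]{GECB}}]\label{fan}
A Tashkinov tree that is a star is elementary. If $e=yz$, $\alpha\in\phibar(y)$ and $\beta\in\phibar(z)$, then $y$ and $z$ are $(\alpha,\beta)$-linked.
\end{lem}

Call a tree containing $e$ \emph{firm} if it is elementary under every coloring in $\CC^k(G-e)$ for which it can be ordered as a Tashkinov tree. The next lemma is a standard step from the proof of Tashkinov's theorem; see \cite{GECB}.

\begin{lem}\label{link}
Let $R$ be a firm Tashkinov tree, and let $\alpha,\beta\in\phibar(R)$ be distinct colors unused on $R$.
\begin{itemize}
\item[(a)] If $\alpha$ and $\beta$ are missing at different vertices of $R$, then these vertices are $(\alpha,\beta)$-linked. In any case, an $(\alpha,\beta)$-swap at a vertex outside $R$ changes no missing color on $V(R)$.
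\item[(b)] Suppose that $R=T_j$ for a Tashkinov tree $T=(y_0,\ldots,y_p)$ with $j<p$, that $T_{p-1}$ is elementary, and that $y_p$ misses $\alpha$. After the $(\alpha,\beta)$-swap at $y_p$, the vertex $y_p$ misses $\beta$, the missing colors on $V(T_{p-1})$ are unchanged, and $T$ is a Tashkinov tree in the same order.
\end{itemize}
\end{lem}

\begin{proof}
If the two vertices in (a) were not linked, a swap at one of them would leave $R$ a Tashkinov tree and make it non-elementary. No other vertex of $R$ misses $\alpha$ or $\beta$, so a chain with an end outside $R$ has no end in $R$. In (b), the swapped chain therefore has no end in $T_{p-1}$. Every edge of $T$ that changes color comes after $y_j$, and both colors are missing in $T_j$.
\end{proof}

Vizing's shifting of a fan moves the uncolored edge to the center of a double broom.

\begin{lem}\label{shift}
Let $B$ be a double broom with two inner vertices $y$ and $z$. There is $\varphi'\in\CC^k(G-yz)$ such that $B$ is a Tashkinov tree with respect to $yz$ and $\varphi'$, and $m_{\varphi',B}=m_{\varphi,B}$.
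\end{lem}

\begin{proof}
We may assume $e=xy$ with $x\ne z$. Every vertex before $z$, other than $y$, is a leaf at $y$. Working backwards from $z$, we find vertices $x=x_0,x_1,\ldots,x_s=z$ with $\varphi(yx_i)\in\phibar(x_{i-1})$ for $i\in[1,s]$. Give $yx_{i-1}$ the color $\varphi(yx_i)$ for each $i$, and uncolor $yz$. This color is now missing at $x_i$ instead of $x_{i-1}$, and no other missing color changes. Order $B$ as $y,z,x_{s-1},\ldots,x_0$, followed by the other vertices in their old order.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We deduce the theorem from the following lemma, whose form is better suited to induction.

\begin{lem}\label{key}
Let $\Delta(G)\le k<\chi'(G)$ and $e=yz$. Let $S$ be a subtree of $G$ that contains $e$ and has every edge incident with $y$ or $z$. If $\sum_{v\in V(S)}(k-d(v))\ge k$, then for every $\varphi\in\CC^k(G-e)$, every Tashkinov tree with respect to $e$ and $\varphi$ contained in $S$ is elementary.
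\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $B$ is not elementary. By Lemmas \ref{fan} and \ref{shift}, it has two inner vertices $y,z$, and we may assume $e=yz$. Theorem \ref{trees} gives $d(y)=d(z)=k$. Extend $B$ to a tree $S$ on $N(y)\cup N(z)$ by adding edges at $y$ and $z$. Lemma \ref{key} gives the last inequality of the theorem.

Now let $C=\phibar(B)$. By \eqref{restrict}, Lemma \ref{key} applies to $G_C$ with $|C|$ colors and $S=B$. Hence
\[
|C|-1\ \ge\sum_{v\in V(B)}\bigl(|C|-d_{G_C}(v)\bigr)=\sum_{v\in V(B)}|\phibar(v)|-2=|C|+\sum_\alpha m_{\varphi,B}(\alpha)-2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Choose a counterexample with $k$ minimum and, subject to this, with $|V(S)|$ minimum. Unless we say otherwise, a coloring is a member of $\CC^k(G-e)$. Every coloring satisfies
\begin{equation}\label{total}
\sum_{v\in V(S)}|\phibar(v)|\ge k+2 .
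\end{equation}
The \emph{leaves} are the vertices of $S$ other than $y$ and $z$. A leaf is a \emph{$y$-leaf} or a \emph{$z$-leaf} according to its neighbor in $S$, and its \emph{color} $c(u)$ is the current color of its edge in $S$.

An \emph{obstruction} is a non-elementary Tashkinov tree in $S$ with respect to $e$ and some coloring. Let $q+1$ be the least number of leaves in an obstruction. Then $q\ge1$ by Lemma \ref{fan}, and
\begin{equation}\label{firm}
\text{every subtree of $S$ that contains $e$ and has at most $q$ leaves is firm.}
\end{equation}

By Theorem \ref{trees}, $d(y)=d(z)=k$. So each of $y,z$ misses exactly one color, and we call these two the \emph{end colors}. A \emph{toggle} is a swap of the two end colors at a leaf that misses one of them. Since $y$ and $z$ are linked in the end colors, a toggle changes no edge at $y$ or $z$. If a leaf $u$ misses one end color and a leaf $u'$ misses the other, toggles can reverse this assignment: swap at $u$, and also at $u'$ if it is not linked to $u$.

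An \emph{$\alpha$-sequence} is a list of distinct leaves $w_1,\ldots,w_s$ such that $c(w_1)=\alpha$ and $w_i$ misses $c(w_{i+1})$ for $i<s$. If $\alpha$ is an end color, the sequence forms a Tashkinov tree with $y$ and $z$.

Name the colors so that $y$ misses $1$ and $z$ misses $2$. We consider two kinds of colorings, each given together with the leaves named in its definition.
\begin{itemize}
\item \emph{Type I}: there is a $2$-sequence $u_1,\ldots,u_q,v$ such that $v$ misses an end color. We put $\gamma=c(v)$.
\item \emph{Type II}: there are a $2$-sequence $u_1,\ldots,u_q$, a $z$-leaf $v$ with $c(v)=1$, and a color $\gamma$ missing at both $u_q$ and $v$.
\end{itemize}
In both, $u_1$ is a $y$-leaf, and we say that the coloring is \emph{based at $y$}. Exchanging $y$ with $z$ and $1$ with $2$ defines colorings based at $z$, and all claims below hold for them by symmetry. Let $U$ be the tree on $y,z,u_1,\ldots,u_q$. By \eqref{firm}, $U$ is elementary. Thus $1,c(u_1),\ldots,c(u_q),\gamma$ are distinct, and no $u_i$ misses an end color.

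\begin{claim}\label{exists}
There is a coloring of type I.
\end{claim}

\begin{proof}
Take an obstruction with leaves $w_1,\ldots,w_{q+1}$ in this order. Each $w_i$ misses some color, as otherwise it could be deleted. By \eqref{firm}, $w_{q+1}$ misses a color $\tau$ that is also missing at an earlier vertex. Suppose that this vertex is $w_i$. At least $i+1$ colors are missing at $y,z,w_1,\ldots,w_{i-1}$, so one of them, say $\beta$, differs from $c(w_1),\ldots,c(w_i)$. So does $\tau$, and Lemma \ref{link}(b) lets us replace $\tau$ by $\beta$. Repeating this, we make $w_{q+1}$ miss an end color.

Now trace the colors of the leaves backwards from $w_{q+1}$. We obtain an $\alpha$-sequence ending at $w_{q+1}$, where $\alpha$ is an end color. It forms an obstruction, so it has $q+1$ leaves.
\end{proof}

\begin{claim}\label{rotate}
The following statements hold.
\begin{itemize}
\item[(a)] In a coloring of type I, $v$ is a $z$-leaf. If $v$ misses $1$, then the $(1,\gamma)$-swap at $v$ changes no edge at $y$ and gives a coloring of type II with the same $u_1,\ldots,u_q,v,\gamma$.
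\item[(b)] In a coloring of type II, the $(2,\gamma)$-swap at $u_q$ makes $v,u_1,\ldots,u_q$ a $1$-sequence in which $u_q$ misses $2$. The result is of type I and based at $z$. In particular, $u_q$ is a $y$-leaf.
\end{itemize}
\end{claim}

\begin{proof}
(a) Toggle so that $v$ misses $1$. If $v$ were a $y$-leaf, recoloring $yv$ with $1$ would make $y$ miss $\gamma$, and $U$ would contradict \eqref{firm}. By Lemma \ref{link}(a), $y$ and $u_q$ are $(1,\gamma)$-linked. So the swap at $v$ avoids them, gives $zv$ the color $1$, and makes $v$ miss $\gamma$.

(b) Lemma \ref{link}(a), applied to the tree on $y,z,v$, shows that the swap leaves the missing colors of these vertices unchanged. It makes $u_q$ miss $2$. If $c(u_1)$ were still $2$, then $U$ would contradict \eqref{firm}. So $c(u_1)$ becomes $\gamma$. The last assertion follows from (a).
\end{proof}

\begin{claim}\label{noend}
In a coloring of type II, no leaf misses an end color.
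\end{claim}

\begin{proof}
Suppose that a leaf $t$ does. By \eqref{firm}, $t\notin\{u_1,\ldots,u_q,v\}$. Toggle so that $t$ misses $1$.

First let $t$ be a $y$-leaf, with color $\varepsilon$. Recolor $yt$ with $1$. Now $y$ and $t$ miss $\varepsilon$, and the end colors are $\varepsilon$ and $2$. Since $U$ is still a Tashkinov tree, no $u_i$ misses $\varepsilon$. Hence $\varepsilon\ne\gamma$, and $\varepsilon$ is unused on $U$. Toggle so that $t$ misses $2$, and then make the $(\varepsilon,\gamma)$-swap at $v$. By Lemma \ref{link}(a), $y$ still misses $\varepsilon$. Now $v$ misses $\varepsilon$ and $t$ misses $2$, so we can toggle to make $v$ miss $2$ and $t$ miss $\varepsilon$. Recolor $zv$ with $2$ and $yt$ with $\varepsilon$, and color $e$ with $1$. This is a $k$-edge-coloring of $G$, a contradiction.

Now let $t$ be a $z$-leaf. Apply Claim \ref{rotate}(b), and then Claim \ref{rotate}(a) with $y$ and $z$ exchanged. Neither swap involves the color $1$, so $t$ still misses $1$. The new coloring is of type II and based at $z$, and we are in the first case.
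\end{proof}

\begin{claim}\label{count}
The following statements hold.
\begin{itemize}
\item[(a)] In a coloring of type I, exactly one leaf $t\ne v$ misses an end color. The leaves $t$ and $v$ miss the same end color and not the other. Each remaining color is missing at exactly one vertex of $S$.
\item[(b)] In a coloring of type II, $\gamma$ is missing at $u_q$, at $v$, and at exactly one more vertex of $S$, a leaf $t$. Each other color is missing at exactly one vertex of $S$.
\end{itemize}
We call $t$ the extra leaf. It is unchanged by toggles and by the swaps in Claim \ref{rotate}.
\end{claim}

\begin{proof}
(a) Toggle so that $v$ misses $2$. In such a coloring no leaf misses $1$. Indeed, if a leaf $t$ did (possibly $t=v$), we could toggle so that $v$ misses $1$ and $t$ misses $2$. Then Claim \ref{rotate}(a) would give a coloring that contradicts Claim \ref{noend}.

Suppose that a color $\rho\notin\{1,2\}$ is missing at two leaves. If $\rho$ is missing at some $u_i$, then $y$ and $u_i$ are $(1,\rho)$-linked by Lemma \ref{link}(a), applied to the tree on $y,z,u_1,\ldots,u_i$. So, whether or not this happens, some leaf $t$ outside $U$ misses $\rho$ and is not $(1,\rho)$-linked to $y$. Make the $(1,\rho)$-swap at $t$. The missing colors on $V(U)$ do not change, and $v$ still misses $2$. If a member of the sequence $u_1,\ldots,u_q,v$ changed color, it would not be $u_1$, and it would get the color $1$. The part of the sequence starting there would then be an obstruction with at most $q$ leaves. So the coloring is still of type I, with $v$ missing $2$ and $t$ missing $1$. We have just excluded this.

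By \eqref{total}, the color $2$ is therefore missing at three or more vertices of $S$. Every leaf $t\ne v$ that misses $2$ is $(1,2)$-linked to $v$, since otherwise a toggle at $t$ would make $t$ miss $1$ while $v$ misses $2$. So there is exactly one such leaf, and a toggle changes it together with $v$. Now \eqref{total} shows that every other color is missing exactly once.

(b) Apply Claim \ref{rotate}(b), and let $t$ be the extra leaf of the resulting coloring. It misses $2$, and by Claim \ref{noend} it did not before. So $t$ was the other end of the swapped chain, and it missed $\gamma$. Now (b) follows from (a). Likewise, in Claim \ref{rotate}(a) the extra leaf misses $1$ before the swap and not after it, so it misses $\gamma$ after it.
\end{proof}

Call a coloring of type II \emph{aligned} if $v$ and the extra leaf $t$ have the same neighbor in $S$. An aligned coloring exists. Indeed, if a coloring of type II is not aligned, then Claim \ref{rotate}(b) and Claim \ref{rotate}(a) change its base and keep its extra leaf.

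From now on, let $\varphi$ be any aligned coloring, based at $y$. Then $v$ and $t$ are $z$-leaves. Let $\varepsilon=c(t)$, so that $\varepsilon\notin\{1,2,\gamma\}$, and let $r$ be the unique leaf that misses $\varepsilon$.

\begin{claim}\label{chain}
We have $r\notin\{u_1,\ldots,u_{q-1},v,t\}$, and $\varepsilon$ is unused on $U$. The $(1,\varepsilon)$-chain starting at $y$ passes through $vz$ and then $zt$, and it ends at $r$.
\end{claim}

\begin{proof}
Clearly $r\ne t$. Temporarily apply Claim \ref{rotate}(b), which changes no $(1,\varepsilon)$-chain and makes $t$ miss $2$. Recolor $zt$ with $2$, so that $z$ misses $\varepsilon$. By \eqref{firm}, no member of the $1$-sequence $v,u_1,\ldots,u_{q-1}$ misses $\varepsilon$. This gives the first two assertions. By Lemma \ref{fan}, the $(1,\varepsilon)$-chain from $y$ now ends at $z$, with the edge $vz$. Under $\varphi$ it continues along $zt$. If it did not end at $r$, the $(1,\varepsilon)$-swap at $r$ would give a coloring of type II in which $r$ misses $1$, contrary to Claim \ref{noend}.
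\end{proof}

Uncolor $zt$, and exchange $1$ and $\varepsilon$ on the part of this chain from $t$ to $r$. Call the result $\psi\in\CC^k(G-e-zt)$. No other edge of $S$ has changed color. Under $\psi$, the vertex $z$ misses $2$ and $\varepsilon$, the leaf $r$ misses $1$ instead of $\varepsilon$, and
\begin{equation}\label{twins}
c(v)=1,\qquad \text{$v$ misses $\gamma$},\qquad \text{$t$ misses $1$ and $\gamma$}.
\end{equation}
No coloring in $\CC^k(G-zt)$ satisfies \eqref{twins}, since the star on $z,t,v$ would contradict Lemma \ref{fan}. Our aim is to color $e$ while keeping \eqref{twins}. We first determine the structure of $S$.

\begin{claim}\label{structure}
There is a coloring $\varphi'$, obtained from $\psi$ by one $(\gamma,\varepsilon)$-swap and by changing the edges $zv$ and $zt$, with the following properties. Here $\{v',t'\}=\{v,t\}$.
\begin{itemize}
\item[(a)] The leaves are partitioned into a $2$-sequence $u_1,\ldots,u_q,t'$ and a $1$-sequence $v',r_j,\ldots,r_1$, where $j\ge1$ and $r_1=r$. Both $t'$ and $r$ miss $1$.
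\item[(b)] The leaves have distinct colors, $c(t')=\varepsilon$, and $c(r_j)=\gamma$.
\item[(c)] The leaf $r_j$ is a $y$-leaf. In particular, under $\varphi$ some $y$-leaf has color $\gamma$ or $\varepsilon$.
\end{itemize}
\end{claim}

\begin{proof}
Under $\psi$, at most one of $v,t$ is $(\gamma,\varepsilon)$-linked to $z$. Let $t'$ be one that is not, and let $v'$ be the other. Moving the color $1$ from $zv$ to $zt$ if necessary, arrange that $c(v')=1$ and that $zt'$ is uncolored. Make the $(\gamma,\varepsilon)$-swap at $t'$, color $zt'$ with $\varepsilon$, and call the result $\varphi'$. Then $t'$ misses $1$, and the edges of $U$ have not changed.

If the swapped chain ended at $v'$, then $v',t'$ would be a $1$-sequence of $z$-leaves with $t'$ missing $1$, contrary to Lemma \ref{fan}. If it ended at neither $v'$ nor $u_q$, then $\varphi'$ would be of type II, contrary to Claim \ref{noend}. So it ended at $u_q$, which now misses $\varepsilon$. Thus $\varphi'$ is of type I with sequence $u_1,\ldots,u_q,t'$, and its extra leaf is $r$. By Claim \ref{count}, $v'$ is the only vertex of $S$ that misses $\gamma$. We work with $\varphi'$ in the rest of this proof.

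Put $r_1=r$. As long as $c(r_i)$ is not an end color, let $r_{i+1}$ be the unique leaf that misses it. Let $S'$ be the subtree on $V(U)\cup\{t',r_1,r_2,\ldots\}$, and let $C$ consist of $1$, $2$ and the colors of its leaves. Each color in $C$ is missing in $S'$, and $1$ is missing at $y$, $t'$ and $r$. By \eqref{restrict}, $G_C$ and $S'$ form a counterexample with $|C|$ colors. Minimality gives $C=[1,k]$ and $S'=S$.

In particular $v'=r_{j+1}$ for some $j\ge1$, and the list stops there. It has no repetition and avoids $u_1,\ldots,u_q,t'$, because otherwise it would never reach $v'$. This proves (a). The leaves have distinct colors because each color other than $1,2$ is missing at only one leaf. Since $\gamma\in C$ and $\gamma$ is missing only at $v'$, we have $c(r_j)=\gamma$. This proves (b).

For (c), suppose that $w=r_j$ is a $z$-leaf. By Lemma \ref{fan}, applied to the star on $z,y,v',w$, the sets
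\[
A=\bigl(\overline{\varphi'}(v')\setminus\{\gamma\}\bigr)\cup\{1\}
\qquad\text{and}\qquad A'=\overline{\varphi'}(w)
\]
are disjoint. Neither contains $\gamma$. Form $G'$ from $G$ as follows. Delete $zv'$ and all edges colored $\gamma$, including $zw$. Add two new vertices $x,x^*$, with $|A|$ edges $xv'$, $|A'|$ edges $xw$, $k-1-|A|-|A'|$ edges $xx^*$, and one edge $zx^*$. Color the edges $xv'$ with $A$, the edges $xw$ with $A'$, the edges $xx^*$ with the remaining colors other than $\gamma$, and $zx^*$ with $1$. This is a proper coloring of $G'-e$ with $k-1$ colors.

In $S$, replace the leaves $v'$ and $w$ by $x^*$. As $x^*$ misses $(A\cup A')\setminus\{1\}$, the sum in \eqref{total} drops by exactly one. The obstruction formed by $u_1,\ldots,u_q,t'$ remains. By the minimality of $k$, the whole graph $G'$ has an edge-coloring with the colors other than $\gamma$.

Let $\kappa$ be the color of $zx^*$ in this coloring. The vertex $x$ has degree $k-1$, so $\kappa$ appears on an edge $xv'$ or $xw$. Delete $x$ and $x^*$. In the first case color $zv'$ with $\kappa$ and $zw$ with $\gamma$; in the second color $zw$ with $\kappa$ and $zv'$ with $\gamma$. Restore the other edges of color $\gamma$, none of which meets $z$, $v'$ or $w$. We obtain a $k$-edge-coloring of $G$, a contradiction.
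\end{proof}

\begin{claim}\label{yleaf}
The leaf $r$ is a $y$-leaf.
\end{claim}

\begin{proof}
Suppose not, and apply Claim \ref{rotate}(a) to $\varphi'$. We get an aligned coloring with extra leaf $r$, in which $\varepsilon$ plays the role of $\gamma$. The colors of $r$ and of all $y$-leaves are the same as under $\varphi'$. By Claim \ref{structure}(b), no $y$-leaf has color $\varepsilon$ or $c(r)$. This contradicts Claim \ref{structure}(c) for the new aligned coloring.
\end{proof}

We return to $\psi$. The colors $c(r_1),\ldots,c(r_{j-1})$ are the same as under $\varphi'$, and $c(r_j)\in\{\gamma,\varepsilon\}$. Put
\[
\begin{array}{llll}
(w_1,\ldots,w_s)=(r_1,\ldots,r_j), & \lambda=\varepsilon, & \mu=2 & \text{if } c(r_j)=\varepsilon,\\[1mm]
(w_1,\ldots,w_s)=(r_1,\ldots,r_j,u_q,\ldots,u_1), & \lambda=2, & \mu=\varepsilon & \text{if } c(r_j)=\gamma .
\end{array}
\]
In both cases $z$ misses $\lambda$ and $\mu$, the leaves $w_1$ and $w_s$ are $y$-leaves, $w_1$ misses $1$, and $c(w_s)=\lambda$. Moreover $w_{i+1}$ misses $c(w_i)$ for $i<s$, and the colors $1,\mu,c(w_1),\ldots,c(w_s)$ are distinct. Neither $v$ nor $t$ is on the list.

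We recolor the edges of $w_1,\ldots,w_s$ in turn. We keep a color $\alpha$ missing at $y$ and a color $\beta\neq\lambda$ missing at $z$, starting with $\alpha=1$ and $\beta=\mu$. If $w_i$ is a $y$-leaf, we give its edge the color $\alpha$ and let the old color of that edge be the new $\alpha$. If $w_i$ is a $z$-leaf, we do the same with $\beta$. The leaf $w_i$ misses the required color if $i=1$, or if $w_{i-1}$ and $w_i$ have the same neighbor in $S$. Otherwise it misses the other one of $\alpha,\beta$, and we first make the $(\alpha,\beta)$-swap at $w_i$.

At such a swap, $\alpha,\beta\notin\{1,\gamma\}$. Indeed, $\alpha=1$ only before the first step, and $\gamma$ can occur only as the value of $\alpha$ between the steps for the two $y$-leaves $r_j$ and $u_q$. So all our changes preserve \eqref{twins}. Furthermore, $y$ and $z$ are $(\alpha,\beta)$-linked at that moment. If they were not, a swap at $y$ would let us color $e$ with $\beta$ while keeping \eqref{twins}. Hence the swap at $w_i$ changes no edge at $y$ or $z$. It does not involve the colors $c(w_i),\ldots,c(w_s)$, so the later steps are unaffected.

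After the last step, both $y$ and $z$ miss $\lambda$. Coloring $e$ with $\lambda$ gives a coloring in $\CC^k(G-zt)$ that satisfies \eqref{twins}. This contradiction proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{trees}}\label{sec-trees}

\begin{proof}
Fix $G$, $k$ and $e$. Over all colorings, choose a counterexample $T=(y_0,e_1,y_1,\ldots,e_p,y_p)$ with as few vertices as possible. Proper subtrees containing $e$ inherit the degree conditions, so they are firm. By Lemma \ref{fan}, $T$ has at least two inner vertices, and so $p\ge3$. Put $t=y_p$ and $X=T_{p-1}$. Then $X$ is elementary, and $t$ misses a color of $\phibar(X)$. Every leaf of $T$ misses some color, as otherwise it could be deleted.

For each inner vertex $w$, fix a \emph{reserved} color $\delta(w)\in\phibar(w)$. By the degree conditions, we can also fix a non-reserved color $\sigma_1\in\phibar(\{y_0,y_1\})$, and a non-reserved color $\sigma(u)\in\phibar(u)$ for each other vertex $u$ of $X$. All these colors are distinct.

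A \emph{state} consists of
\begin{itemize}
\item a coloring $\varphi\in\CC^k(G-e)$ with the same missing colors on $V(X)$ as the given one;
\item an order $y_0,y_1,\ldots,y_{p-1},t$, with $y_0,y_1,t$ fixed, in which $T$ is a Tashkinov tree; and
\item a color $\tau\in\phibar(t)\cap\phibar(X)$.
\end{itemize}
In a state we write $\sigma_i=\sigma(y_i)$ for $i\in[2,p-1]$. Suppose that $\tau,\beta\in\phibar(T_i)$ are both unused on $T_i$, where $i\le p-1$. By Lemma \ref{link}(b), the $(\tau,\beta)$-swap at $t$ gives a state with the same order and with $\beta$ in place of $\tau$. We call this \emph{moving to $\beta$}; it does nothing if $\beta=\tau$.

An index $i\in[1,p-2]$, and the color $\sigma_i$, are \emph{tight} if $\varphi(e_{i+1})=\sigma_i\ne\tau$. A state is \emph{optimal} if the indicator vector of its tight indices is lexicographically largest among all states. Moving to a color that is not tight keeps every tight index tight. So it takes an optimal state to an optimal state with the same tight indices.

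\begin{claim}\label{insert}
In an optimal state, let $j\in[2,p-1]$, and let $i\in[1,j-1]$ be an index that is not tight such that $T_i$ contains the parent of $y_j$. If $\varphi(e_j)=\sigma_i$, then $\tau=\sigma_i$.
\end{claim}

\begin{proof}
Otherwise, place $y_j$ immediately after $y_i$ in the order. Then $T$ is still a Tashkinov tree, the status of the indices below $i$ is unchanged, and $i$ becomes tight.
\end{proof}

\begin{claim}\label{pass}
There is a state in which $\tau$ is unused on $X$.
\end{claim}

\begin{proof}
Suppose not. Choose an optimal state in which the first edge $e_j$ of color $\tau$ comes as late as possible. Then $j\le p-1$ and $\tau\in\phibar(T_{j-1})$. Let $w$ be the parent of $y_j$, let $\delta=\delta(w)$, and let $a\ge1$ be least with $w\in V(T_a)$. The edge $e_j$ never has color $\delta$, because $w$ misses $\delta$. If $\delta$ were unused on $T_{j-1}$, moving to $\delta$ would contradict the choice of $j$. So $\delta$ is used on $T_{j-1}$.

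The following holds in every state with the present order:
\begin{equation}\label{spare}
\text{if $\delta$ is used on $T_i$, then $\sigma_\ell$ is unused on $T_i$ for some $\ell\in[a,i-1]$.}
\end{equation}
Indeed, on $T_i$ the $i-a+1$ colors $\delta,\sigma_a,\ldots,\sigma_{i-1}$ can appear only on the $i-a$ edges $e_{a+1},\ldots,e_i$. Such an index $\ell$ is not tight, since $e_{\ell+1}$ belongs to $T_i$.

Apply \eqref{spare} with $i=j-1$ and move to $\sigma_\ell$. By the choice of $j$, the edge $e_j$ now has color $\sigma_\ell$. Hence there is an optimal state with the present order in which
\[
\tau=\varphi(e_j)=\sigma_i\quad\text{for some } i\in[a,j-1].
\]
Choose one with $i$ minimum. The index $i$ is not tight, and $\sigma_i$ is unused on $T_i$. If $\delta$ is unused on $T_i$, move to $\delta$. Otherwise move to the color $\sigma_\ell$ given by \eqref{spare}. The edge $e_j$ keeps the color $\sigma_i$: in the first case because $w$ misses $\delta$, and in the second by the minimality of $i$. The new state contradicts Claim \ref{insert}.
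\end{proof}

Take a state as in Claim \ref{pass}, and put $u=y_{p-1}$. We can move to any color of $\phibar(X)$ that is unused on $X$. This includes every color missing at $u$.

Suppose first that $u$ is the parent of $t$. Move to $\delta(u)$ and recolor $e_p$ with $\delta(u)$. Now $u$ misses the previous color of $e_p$, which is also missing at an earlier vertex. So $X$ is a non-elementary Tashkinov tree, a contradiction.

Hence $u$ is a leaf of $T$, and $T_{p-2}$ contains all inner vertices. At least $p$ colors are missing in $T_{p-2}$, namely $\sigma_1,\ldots,\sigma_{p-2}$ and two reserved colors. Since $X$ has $p-2$ colored edges, two of them, say $\beta_1$ and $\beta_2$, are unused on $X$. Let $\gamma=\varphi(e_p)$, and assume $\beta_1\ne\gamma$. Move to $\beta_1$, which does not change $e_p$. If $\gamma\in\phibar(u)$, then move to $\gamma$, which gives $e_p$ the color $\beta_1$, and then move to $\beta_2$. In either case, both $\varphi(e_p)$ and $\tau$ now lie in $\phibar(T_{p-2})$. So $T-u$ is a non-elementary Tashkinov tree, the final contradiction.
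\end{proof}

\section{Proof of Theorem \ref{sharp}}

\begin{proof}
We use the Petersen graph with a multiplied perfect matching, as in Meredith's construction \cite{Meredith}. Draw the Petersen graph $P$ as a cycle $h_1h_2\cdots h_6$ together with the paths $h_1ah_4$, $h_2bh_5$, $h_3ch_6$ and a vertex $v$ adjacent to $a,b,c$. Let
\[
M=\{va,\ bh_2,\ ch_3,\ h_4h_5,\ h_6h_1\}.
\]
We need two well-known facts: $P-v$ is $3$-critical, and every perfect matching of $P$ other than $M$ shares exactly one edge with $M$.

Let $H$ be the $\Delta$-regular graph obtained from $P$ by adding $\Delta-3$ copies of $M$. Each perfect matching of $H$ contains $0$ or $4$ of the ten edges of $P-M$. So $H$ has no $\Delta$-edge-coloring. In $G_0=H-v$, the vertices $a,b,c$ have degrees $2,\Delta-1,\Delta-1$, and the other six have degree $\Delta$. In a $\Delta$-edge-coloring of $G_0$, each color would be missing at some vertex, because the order is odd. Each color would then be missing at exactly one of $a,b,c$, and the coloring would extend to $H$. Thus $\chi'(G_0)>\Delta$. For each edge $f$ of $P-v$, a $3$-edge-coloring of $P-v-f$, with one new color for each added copy of $M$, is a $\Delta$-edge-coloring of $G_0-f$.

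Replace each added edge $uu'$ of $G_0$ by a new copy of $K_{\Delta,\Delta}$ minus an edge $ww'$, together with the edges $uw$ and $u'w'$. Counting each color on the two sides of the copy shows that $uw$ and $u'w'$ get the same color in every $\Delta$-edge-coloring. Conversely, any common color extends to the copy. So the resulting simple graph has chromatic index $\Delta+1$, and every edge of $P-v$ is critical in it. Let $G$ be a minimal subgraph with chromatic index $\Delta+1$. By Vizing's theorem, $G$ is $\Delta$-critical with maximum degree $\Delta$, and it contains $P-v$.

Let $e=ah_1$ and $\varphi\in\CC^\Delta(G-e)$. Since $d(a)=2$, every color is missing at $a$ or $h_1$. So every tree containing $e$ is a Tashkinov tree. Each of $b$ and $c$ misses a color. Hence the path $ah_1h_2b$ is a non-elementary short broom, and its sum is exactly $1$ by Theorem \ref{main}. Adding $h_1h_6$ and $h_6c$ gives a tree of diameter four with sum at least $2$. This proves (a).

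For (b), join a new vertex $t$ to $b$, and color $bt$ with a color missing at $b$. The maximum degree and the chromatic index do not change, and $e$ is still critical. The path $ah_1h_2bt$ is a Kierstead path, and each of the $\Delta-1$ colors missing at $t$ is also missing at $a$ or $h_1$.
\end{proof}

\end{document}
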